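\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem*{rem}{Remarks}
\newtheorem{claim}{Claim}
\newcommand{\Sig}{\mathbf{\Sigma}_2^p}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}
\title{The complexity of approximating the avoidability index of a pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A word contains a pattern $p$, such as $xx$ or $xyxyx$, if it has a factor
obtained from $p$ by substituting nonempty words for the variables.  The
avoidability index $\lambda(p)$ is the least number of letters in an infinite
word that does not contain $p$.  It is the Thue number of an infinite directed
path, with $p$ in place of the square.  We show that $\lambda(p)$ can be
computed to within one letter, and that a pattern avoidable on $k$ letters is
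avoided by an automatic word on $k+1$ letters.  Thus a question of Currie and
a conjecture of Cassaigne have positive answers up to a single letter.

If an error of two letters is allowed, the problem falls into the polynomial
hierarchy, and no larger constant error makes it easier: for all $k \geq 2$
and $k' \geq k+2$, distinguishing $\lambda(p) \leq k$ from $\lambda(p)>k'$ is
$\Sig$-complete.
\end{abstract}

\section{Introduction}

In 1906 Thue \cite{thue} wrote down an infinite word on three letters in which
no block is followed by a copy of itself.  Alon, Grytczuk, Ha\l uszczak and
Riordan \cite{alon} carried his question over to graphs, and named the least
number of edge colors for which no path reads a square $xx$ the Thue number of
the graph.  Its complexity was taken up by Manin \cite{manin}, whose main
theorem is that comparing it with a given integer is $\Sig$-complete.  Marx
and Schaefer \cite{ms} treat colorings of vertices.

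The square is only the simplest repetition that one might forbid.  A
\emph{pattern} is a finite word whose letters are regarded as variables.  A
word \emph{contains} the pattern $p$ if it has a factor $h(p)$, where $h$ is a
morphism sending each variable to a nonempty word; otherwise it \emph{avoids}
$p$.  Colorings of graphs that avoid a pattern were studied by Grytczuk
\cite{gry}.  The general problem therefore has two inputs, a graph and a
pattern.  Manin fixes the pattern and varies the graph.  We fix the graph to
be an infinite directed path and vary the pattern.  A pattern is
\emph{$k$-avoidable} if some infinite word on $k$ letters avoids it, and the
least such $k$ is its \emph{avoidability index} $\lambda(p)$.  If there is no
such $k$, then $p$ is \emph{unavoidable} and $\lambda(p)=\infty$.

Bean, Ehrenfeucht and McNulty \cite{bem} and Zimin \cite{zimin} showed how to
decide whether $\lambda(p)$ is finite.  Its value has been much harder to
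find.  Baker, McNulty and Taylor \cite{bmt} bounded it linearly in the number
of variables and gave a pattern of index 4, and Clark \cite{clark} gave one of
index 5.  Cassaigne \cite{cass} and Ochem \cite{ochem} determined the index of
every pattern with three variables, and Ochem and Rosenfeld \cite{or} that of
every pattern in which at most two variables are repeated.  In these works the
upper bounds come from morphisms found separately for the patterns at hand.
We refer to \cite[Chapter 3]{loth} for a survey.

Two general problems lie behind this literature.  Currie \cite{currie} asked
for an algorithm that decides whether a pattern is $k$-avoidable.  Cassaigne
\cite{cass} conjectured that every $k$-avoidable pattern is avoided by a
morphic word on $k$ letters.  As far as we know, no algorithm has been
available that determines the index even up to a bounded error.

We show that both problems have positive answers if one more letter is
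allowed.  Every $k$-avoidable pattern is avoided by an automatic word on $k+1$
letters, and there is an algorithm that finds a number $k$ with
$\lambda(p)\in\{k,k+1\}$.  This is the same guarantee that Vizing's theorem
\cite{vizing} gives for edge coloring.  We make no claim about removing the
extra letter.

We then determine the complexity of approximating the index.  Let
\textsc{gap index}$(k,k')$ be the promise problem of accepting patterns with
$\lambda(p)\leq k$ and rejecting those with $\lambda(p)>k'$.  Although it
concerns infinite words, we show that it is $\Sig$-complete whenever $k\geq2$
and $k'\geq k+2$.  On the way we show that it is \textbf{NP}-hard to tell
unavoidable patterns from 2-avoidable ones.  Rytter and Shur \cite{rs} list the
\textbf{NP}-completeness of unavoidability as an open problem.  We recall that
it is asserted by Sauer \cite{sauer}, so in this last result we claim only the
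gap as new.

\section{Methods}

An avoiding word is an infinite object, and so are the families of occurrences
that it must exclude.  To obtain an algorithm we have to replace both by
something finite.  Our replacement is a \emph{seed}: a finite word $w$ whose
presence in a recurrent word does not by itself force $p$ to occur.  Any
factor of a recurrent avoiding word is a seed.  In the other direction, we
repeat a seed periodically and use one new letter to write a sparse message on
the copies.  The message is a word that avoids all short avoidable patterns.
An occurrence of $p$ has few boundaries between variables, so one of the
places where the message is written is never cut.  The variables that cover
this place must form an unavoidable pattern, and this shows that $w$ was not a
seed after all.  The device of an uncut place goes back to the proofs in
\cite{bem,zimin}.

A seed that can be repeated periodically may be exponentially long.  With a
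second new letter to separate the copies, a seed of polynomial length is
enough.  One can then guess the seed and check all of its potential
occurrences, which puts the problem in $\Sig$.

For hardness we must build patterns that carry out a computation inside an
arbitrary word.  This seems to conflict with the fact that a pattern can only
say that certain factors are equal.  We use two kinds of gadget.  The first
expresses an equation between words by placing both sides in the same long
context.  The second expresses a choice, by taking a product of several
patterns.  We show that an occurrence of the product in a suitably rigid word
follows just one coordinate.  This is modeled on the dictatorship arguments
used for promise constraint satisfaction, for which see \cite{bbko}.  With
these gadgets, a pattern can read a long factor of the word letter by letter
and run an \textbf{NP} computation on it.  The word supplies the existential
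quantifier and the occurrence supplies the universal one.

\section{Preliminaries}

All our morphisms are nonerasing, and $[k]=\{1,\ldots,k\}$.  The \emph{cut}
$i$ of a word $w$ is the boundary that has $i$ letters before it, and $w[i,j)$
is the factor between cuts $i$ and $j$.  We call an infinite word
\emph{recurrent} if each of its factors reappears with bounded gaps; the usual
term is uniformly recurrent.  The empty pattern counts as unavoidable.

We use two standard facts.  First, for every infinite word $u$ on a finite
alphabet there is a recurrent word all of whose factors are factors of $u$
\cite[Chapter 1]{loth}.  Hence a $k$-avoidable pattern is avoided by a
recurrent word on $[k]$.  Second, the set of unavoidable patterns is in
\textbf{NP}.  This follows from the characterization in \cite{bem,zimin} by
successive deletions of free sets of variables; see \cite{rs}.

Let $w$ be a nonempty word and $\star$ a new letter.  Suppose that $h(p)$ is a
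factor of the periodic word $(w\star)^\omega$.  Call a variable \emph{high} if
its image contains $\star$, and let $p_h$ be the pattern obtained from $p$ by
deleting all other variables.  We say that $w$ \emph{forces} $p$ if there is
such an $h$ for which $p_h$ is unavoidable.  Otherwise $w$ is a \emph{seed}
for $p$.

\begin{lm}[Transplant lemma]\label{transplant}
The relation ``$w$ forces $p$'' has the following properties.
\begin{enumerate}
\item[(1)] If $w$ forces $p$, then every recurrent word with the factor $w$
  contains $p$.
\item[(2)] If $w$ forces $p$ and $g$ is a morphism, then every finite word
  with the factor $g(w)$ forces $p$.
\item[(3)] The relation is in \textbf{NP}, and it can be decided in time
  $(2|p||w|)^{O(|p|)}$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $h$ show that $w$ forces $p$.

For (1), if $p_h$ is empty then $h(p)$ is a factor of $w$.  Otherwise write a
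suffix of the recurrent word as $ws_0ws_1ws_2\cdots$, with nonempty words
$s_i$ of bounded length.  Regarded as a sequence of symbols, $s_0s_1\cdots$ is
an infinite word on a finite alphabet, so it has a factor $f(p_h)$.  If $X$ is
high and $f(X)=s_is_{i+1}\cdots s_j$, replace the part of $h(X)$ from its
first star to its last by $s_iws_{i+1}\cdots ws_j$.  In $h(p)$, the stretch
between the last star of one high variable and the first star of the next is
$w$.  The stretch before all the stars is a suffix of $w$, and the stretch
after them is a prefix.  So the new image of $p$ is a factor of
$ws_0ws_1\cdots$.

For (2), write the given word as $w'=\gamma g(w)\delta$ and extend $g$ by
$g(\star)=\delta\star\gamma$.  Then $g(h(p))$ is a factor of
$(w'\star)^\omega$, and the high variables are unchanged.

For (3), replace the part of each high image from its first star to its last
by a single star.  Now $h(p)$ is a factor of $(w\star)^{|p|+1}$, so $h$ is
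specified by $|p|+1$ cuts of this word.  These cuts and a certificate that
$p_h$ is unavoidable form a certificate for the relation.  We can also try all
choices of cuts and all sequences of deletions within the stated time.
\end{proof}

\begin{lm}[Segment lemma]\label{segment}
Let $z$ be an infinite word and $g$ a morphism.  Suppose that the image of
each letter $i$ has the form $g(i)=y_1^i\cdots y_t^i\,r^i$, and that a
letter-to-letter map $\rho$ sends $y_j^i$ to a nonempty word $y_j$ and $r^i$
to a possibly empty word $r$, independently of $i$.  Suppose that $y_j^i$
occurs in $g(z)$ only as the $j$th segment of the image of a letter $i$ of
$z$.  Put
\[ w_j=y_{j+1}\cdots y_t\,r\,y_1\cdots y_{j-1}. \]
If $h(q)$ is a factor of $g(z)$ and $|q|\leq t-2$, then there are an index $j$
and a morphism $h'$ such that $h'(q)$ is a factor of $(w_j\star)^\omega$ and
$z$ contains $q_{h'}$.  The image of $q_{h'}$ in $z$ has length at most
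$|h(q)|/|y_j|$.
\end{lm}
\begin{proof}
Fix an occurrence of $h(q)$.  Its variables are delimited by $|q|+1<t$ cuts.
So for some $j$, none of these cuts falls strictly inside the $j$th segment of
any $g(i)$.  Each $j$th segment is then either disjoint from the occurrence or
contained in the image of a single occurrence of a variable.  By hypothesis,
the $j$th segments inside an occurrence of $h(X)$ are exactly the occurrences
in $h(X)$ of the words $y_j^i$.  They therefore depend only on $X$.

Obtain $h'(X)$ by replacing each of these segments by $\star$ and applying
$\rho$ to the other letters.  The same operation turns $g(z)$ into a suffix of
$(w_j\star)^\omega$, so $h'(q)$ is a factor of the latter.  For high $X$, let
$f(X)$ list the superscripts $i$ of the segments that were replaced.  Then
$f(q_{h'})$ is a factor of $z$, with one letter for each $j$th segment in
$h(q)$.
\end{proof}

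The next lemma is a version of a result of \cite{bem,zimin}.  We include a
proof, since it is now short.

\begin{lm}[Universal word]\label{universal}
For every $t\geq3$ there is a fixed point $z$ of a uniform morphism on $4t^2$
letters that avoids every avoidable pattern of length at most $t-2$.
\end{lm}
\begin{proof}
Take the alphabet $\{0,\ldots,2t-1\}^2$ and the morphism
\[ g(a,b)=(0,a)(1,b)\,(2,a)(3,b)\cdots(2t-2,a)(2t-1,b). \]
Let $z=g(z)$ be the fixed point that begins with $(0,0)$.  Lemma \ref{segment}
applies, with consecutive pairs of letters as segments, $r$ empty, and $\rho$
the first coordinate.

Suppose that $h(q)$ is a factor of $z$, with $|q|\leq t-2$.  We show by
induction on $|h(q)|$ that $q$ is unavoidable.  The pattern $q_{h'}$ of Lemma
\ref{segment} is empty or has a shorter image in $z$, so it is unavoidable.
Hence $w_j$ forces $q$.  No letter is repeated in $w_j$, so every word of
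length $|w_j|$ is a morphic image of it.  By Lemma \ref{transplant}(2) and
(1), every recurrent word contains $q$.
\end{proof}

The hardness proofs need words of a different kind.  For a positive integer
$C$, call an infinite word \emph{$C$-rigid} if the following hold.
\begin{enumerate}
\item[(R1)] If a factor $X$ has two occurrences at distance $d>0$, then
  $|X|\leq Cd$.
\item[(R2)] If $BXB'$ and $BYB'$ are factors, with $X$ and $Y$ nonempty and
  $|B|,|B'|\geq C\max(|X|,|Y|)$, then $X=Y$.
\end{enumerate}
For $m\geq2$, let $c_m$ be the word whose letter at position $n\geq0$ is the
number of digits 3 in the base 4 expansion of $n$, taken modulo $m$.  It is a
fixed point of the morphism $\sigma(a)=a\,a\,a\,(a+1)$ on $\mathbb{Z}_m$.

\begin{lm}[Properties of $c_m$]\label{count}
The word $c_m$ has the following properties.
\begin{enumerate}
\item[(1)] Let $\kappa$ send the letters to distinct \emph{codewords} of
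  length $\Lambda$, which occur in $\kappa(c_m)$ only at multiples of
  $\Lambda$.  Then $\kappa(c_m)$ is $16\Lambda$-rigid.  In particular, $c_m$
  is 16-rigid.
\item[(2)] There is a number $T=T(m)$ such that no factor of $c_m$ is a
  product of $T$ or more nonempty words of which fewer than $m$ are distinct.
\end{enumerate}
\end{lm}
\begin{proof}
Write $c=c_m$.  A factor $aaab$ with $b\neq a$ occurs in $c$ only at multiples
of 4, and every factor of length 8 contains one.  Since $c(4n)=c(n)$,
induction on $j$ shows that all occurrences of a factor of length at least
$2\cdot4^j$ are congruent modulo $4^j$.  It follows that in $\kappa(c)$,
\begin{equation}\label{sync}
\text{all occurrences of a factor of length at least $4\Lambda4^j$ are
congruent modulo $\Lambda4^j$.}
\end{equation}
Property (R1) is trivial if $|X|<4\Lambda$.  Otherwise take the largest $j$
with $4\Lambda4^j\leq|X|$; then $d\geq\Lambda4^j>|X|/16$.

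For (R2), let $\ell=\max(|X|,|Y|)$ and choose $j$ with $\ell<4^j\leq4\ell$.
Applying (\ref{sync}) to $B$ and to $B'$, we see that the two factors start at
congruent positions and that $|X|=|Y|$.  We have $c(n4^j+i)=c(n)+c(i)$ for
$0\leq i<4^j$.  So an aligned stretch of $4^j$ codewords is determined by any
one of its codewords together with its place in the stretch.  A stretch that
meets $X$ has a codeword disjoint from $X$, and this codeword lies in $B$ or
$B'$.  Thus the stretch equals the corresponding stretch at $Y$, and $X=Y$.

For (2), consider a factor that is a product of nonempty terms, fewer than $m$
of them distinct.  By linear algebra there is a nonzero function
$f:\mathbb{Z}_m\to\mathbb{R}$, extended additively to words, that vanishes on
every term.  Let $A_j=\max_a|f(\sigma^j(a))|$.  From
\[ f(\sigma^{j+1}(a))=3f(\sigma^j(a))+f(\sigma^j(a+1)) \]
we get $A_{j+1}\geq2A_j>0$.  Let $\ell$ be the length of a longest term, and
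choose $j$ with $\ell<4^j\leq4\ell$.  A factor of length at most $\ell$ splits
into aligned blocks $\sigma^i(a)$, at most six for each $i<j$, so $|f|\leq6A_j$
on it.  Hence $|f|\leq12A_j<A_{j+4}$ on every factor of the product.  Each
block $\sigma^{j+4+m}(a)$ contains all the blocks $\sigma^{j+4}(b)$, so the
product contains no such block.  Its length is therefore less than $Q\ell$,
where $Q=2\cdot4^{m+5}$.

Thus the chosen longest term is used fewer than $Q$ times.  Removing it leaves
at most $Q$ products with fewer distinct terms.  By induction, a product with
$s<m$ distinct terms has fewer than $Q^s$ terms, and we may take $T=Q^m$.
\end{proof}

\section{Avoiding a pattern with extra letters}

In this section we turn seeds into infinite words.  Given $p$, put
\[ t=|p|+2,\qquad M=4t^3,\qquad N=t(2M+2), \]
and let $z$ be the word of Lemma \ref{universal}.  The image of $z$ under a
uniform morphism is an automatic word, and in particular a morphic one
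\cite[Chapter 6]{as}.

\begin{thm}\label{grow}
Suppose that $yry$ is a seed for $p$ on $k$ letters, and that some letter
occurs at least $N$ times in $y$.  Then $p$ is avoided by a word on $k+1$
letters that is the image of $z$ under a uniform morphism.
\end{thm}
\begin{proof}
Let $a$ be this letter and let $\#$ be a new one, which we call a \emph{mark}.
Write $y=y_1\cdots y_t$, with at least $2M+2$ occurrences of $a$ in each
$y_j$.  There are $M$ pairs $(i,j)$ with $i$ in the alphabet of $z$ and
$j\in[t]$; give them distinct numbers $\nu(i,j)\in[M]$.  Obtain $y_j^i$ from
$y_j$ by replacing the first and the $(\nu(i,j)+1)$st occurrences of $a$ by
marks, and put $g(i)=y_1^i\cdots y_t^i\,r$.

The two marks of $y_j^i$ have $\nu(i,j)-1<M$ letters $a$ between them.  Two
consecutive marks of $g(z)$ that belong to different segments have more than
$M$.  So the marks in any occurrence of $y_j^i$ are those of the $j$th segment
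of an image $g(i)$, and the occurrence coincides with that segment.  Thus
Lemma \ref{segment} applies, with $\rho$ changing $\#$ back to $a$.

Suppose that $g(z)$ contains $p$.  Then $z$ contains the pattern $p_{h'}$ of
Lemma \ref{segment}, which is unavoidable by Lemma \ref{universal}.  So some
$w_j$ forces $p$.  But $w_j$ is a factor of $yry$, so $yry$ forces $p$ by
Lemma \ref{transplant}(2), a contradiction.
\end{proof}

We can now settle both problems of the introduction up to one letter.

\begin{thm}\label{one}
Every $k$-avoidable pattern is avoided by an automatic word on $k+1$ letters.
There is an algorithm that, given $p$, either reports correctly that $p$ is
unavoidable or finds $k$ with $\lambda(p)\in\{k,k+1\}$, together with an
automatic word on $k+1$ letters that avoids $p$.
\end{thm}
\begin{proof}
Call $k$ \emph{feasible} if $p$ has a seed $yry$ on $[k]$ with $|y|=kN$ and
total length at most $(k^{kN}+1)kN$.  Some letter then occurs $N$ times in
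$y$, so Theorem \ref{grow} gives an automatic word on $k+1$ letters that
avoids $p$.

Conversely, suppose that $p$ is avoided by a recurrent word on $[k]$.  Two of
its first $k^{kN}+1$ consecutive blocks of length $kN$ are equal.  They are
the ends of a factor $yry$, which is a seed by Lemma \ref{transplant}(1).  So
every $k\geq\lambda(p)$ is feasible.

Feasibility is decidable by Lemma \ref{transplant}(3).  The algorithm looks
for the least feasible $k\leq4t^2$.  If it finds one, then
$k\leq\lambda(p)\leq k+1$.  Otherwise $\lambda(p)>4t^2$, and $p$ is
unavoidable by Lemma \ref{universal}.
\end{proof}
\begin{rem}
For $k\leq4t^2$ the seed has length exponential in a polynomial in $|p|$, and
it can be checked within the same kind of bound.  So the algorithm takes
doubly exponential time, and \textsc{gap index}$(k,k+1)$ is in
\textbf{NEXP}.
\end{rem}

A second extra letter removes the need to wait for $y$ to recur.

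\begin{thm}\label{two}
For every $k$, \textsc{gap index}$(k,k+2)$ is in $\Sig$.  A polynomial time
algorithm with a $\Sig$ oracle can find $k$ with $k\leq\lambda(p)\leq k+2$, or
report that $p$ is unavoidable.
\end{thm}
\begin{proof}
Let $\diamond$ be a new letter, and consider the statement that $y\diamond y$
is a seed for $p$ for some $y\in[k]^{kN}$.  By Lemma \ref{transplant}(3), this
is a $\Sig$ statement about $p$ and $k$, with $k$ written in unary.  If it
holds, then $\lambda(p)\leq k+2$ by Theorem \ref{grow}.

Suppose that a recurrent word on $[k]$ avoids $p$.  It has a factor $ysy$ with
$|y|=kN$ and $s$ nonempty, and this factor is a seed.  Since $ysy$ is a
morphic image of $y\diamond y$, the latter is a seed by Lemma
\ref{transplant}(2).  So the statement holds whenever $\lambda(p)\leq k$.  As
before, the algorithm tries each $k\leq4t^2$.
\end{proof}

\section{Patterns that solve constraint problems}

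In this section we build the gadgets for the main reduction.  They already
suffice to show \textbf{NP}-hardness.  The rigidity constant $C$ is part of
the input to each construction and is written in unary.

A \emph{system} is a finite set of equations $E=E'$ between nonempty words in
a set of unknowns.  A word $u$ \emph{solves} it if there is a morphism $\psi$
such that, for every equation, $\psi(E)=\psi(E')$ and this word is a factor of
$u$.  The equation $E=E$ thus says only that $\psi(E)$ is a factor.

\begin{lm}[Equation lemma]\label{equation}
Given a system $S$ and $C$, we can construct in polynomial time a pattern $P$
such that every recurrent word that solves $S$ contains $P$, and every
$C$-rigid word that contains $P$ solves $S$.
\end{lm}
\begin{proof}
For each equation $E=E'$ take new variables $s_i,s'_i$ and put
\[ B=Es_1E's_2\cdots Es_{2C-1}E's_{2C},\qquad
   B'=s'_1Es'_2E'\cdots s'_{2C-1}Es'_{2C}E'. \]
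Let $P$ list the words $BEB'$ and $BE'B'$ for all the equations, separated by
further new variables.

Given a solution in a recurrent word, choose $4C+1$ occurrences of $\psi(E)$
with nonempty gaps between them, and send the $s_i$ and $s_i'$ to these gaps.
Then $BEB'$ and $BE'B'$ are both sent to a factor.  Recurrence provides images
for the separators.  Conversely, if $\psi(P)$ is a factor of a $C$-rigid word,
then $\psi(B)$ and $\psi(B')$ have length at least $C(|\psi(E)|+|\psi(E')|)$.
So $\psi(E)=\psi(E')$ by (R2).
\end{proof}

We now describe the gadget that makes choices.  Let $\tau=C^2+C+1$.  The
\emph{padding} of a possibly empty pattern $R'$ is the pattern
\[ R=s\,s'\,(ab\,s_1)(ab\,s_2)\cdots(ab\,s_\tau)\,R'\,s''s''', \]
in which all the added variables are new.  In a recurrent word, every
occurrence of $R'$ extends to one of $R$ with the same images.  The cuts
$e_1<\cdots<e_\tau$ between an $a$ and the following $b$ are the \emph{pegs}.
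A cut is \emph{inner} if it has at least two letters on each side.  A
\emph{return} is a pair of inner cuts that are followed by the same letter.

Let $(R_\alpha)_{\alpha\in\Omega}$ be a finite nonempty family of paddings.  A
\emph{point} $\bn$ is a choice of a cut $n_\alpha$ in each $R_\alpha$, and it
is \emph{inner} if all these cuts are.  We write $\bn<\bn'$ if
$n_\alpha<n'_\alpha$ for every $\alpha$.  For such points, let $[\bn,\bn']$ be
the tuple of words $(R_\alpha[n_\alpha,n'_\alpha))_\alpha$.  The \emph{product
system} has these tuples as its unknowns, so that different pairs of points
may give the same unknown.  Its equations are
\[ [\bn,\bn'']=[\bn,\bn']\,[\bn',\bn'']\qquad\text{for }\bn<\bn'<\bn''. \]
Its size is polynomial when $|\Omega|$ is bounded.  If $h(R_\alpha)$ is a
factor of a word, then that word solves the system: apply $h$ to the
$\alpha$-component of each unknown.  We call this solution the
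\emph{projection} to $\alpha$.

Let $\psi$ be any solution, and let $\mathbf{0}$ and $\mathbf{1}$ denote the
first and last points.  Put $W=\psi[\mathbf{0},\mathbf{1}]$, and put
$\Phi(\bn)=|\psi[\mathbf{0},\bn]|$ for $\mathbf{0}<\bn<\mathbf{1}$.  If
$\mathbf{0}<\bn<\bn'<\mathbf{1}$, the equations give
\[ \Phi(\bn)<\Phi(\bn')\qquad\text{and}\qquad
   \psi[\bn,\bn']=W[\Phi(\bn),\Phi(\bn')). \]

\begin{lm}[Leader lemma]\label{leader}
Every solution of the product system in a $C$-rigid word has the following
properties.
\begin{enumerate}
\item[(1)] If $(i,i')$ is a return of $R_\alpha$, then moving the
  $\alpha$-coordinate of an inner point from $i$ to $i'$ changes $\Phi$ by an
  amount that does not depend on the other coordinates.  We call this amount
  the \emph{increment} of the return.
\item[(2)] There is a coordinate, the \emph{leader}, in which any two distinct
  pegs have nonzero increment.  In every other coordinate all increments are
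  zero.
\end{enumerate}
\end{lm}
\begin{proof}
Write a point as $(i,\bar n)$, where $i$ is its $\alpha$-coordinate and
$\bar n$ lists the others.  Let $\bot$ be the list with all entries 1, and
$\top$ the list with entries $|R_\beta|-1$.  Let $(i,i')$ be a return, and let
$\bar n$ be inner or equal to $\bot$.  The unknown $[(i,\bar n),(i+1,\top)]$
does not change when $i$ is replaced by $i'$.  Therefore
\begin{equation}\label{incr}
\Phi(i',\bar n)-\Phi(i,\bar n)=\Phi(i'+1,\top)-\Phi(i+1,\top),
\end{equation}
which proves (1).

If every coordinate had two distinct pegs with increment zero, there would be
inner points $\bn<\bn'$ with $\Phi(\bn)=\Phi(\bn')$.  So in some coordinate
$\alpha$ all increments between distinct pegs are nonzero.  Let $d$ be the
least of their absolute values, attained at pegs $e$ and $e'$.  The unknown
$[(e-1,\bot),(e+1,\top)]$ does not change when $e$ is replaced by $e'$.  By
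(\ref{incr}), its value occurs in $W$ at two places $d$ apart, so it has
length at most $Cd$ by (R1).  Every inner point $(e,\bar n)$ lies between the
two ends of this unknown.  Hence, for all inner $\bar n$ and $\bar n'$,
\begin{equation}\label{osc}
|\Phi(e,\bar n)-\Phi(e,\bar n')|<Cd.
\end{equation}
By (1), the same holds with any other peg in place of $e$.

Suppose that a coordinate $\beta\neq\alpha$ has a return $(j,j')$ with
increment $d'\neq0$.  By (\ref{osc}), $|d'|<Cd$.  Let $Y$ be the unknown that
runs from $j$ to $j+1$ in coordinate $\beta$, and from the second cut to the
last but one in every other coordinate.  By (\ref{incr}) for $\beta$, its
value occurs at two places $|d'|$ apart, so $|\psi(Y)|<C^2d$.

On the other hand, coordinate $\alpha$ has pegs $e^-$ and $e^+$ such that the
increment from the first to the second is at least $(\tau-1)d$.  The letter
after $j$ is repeated in $R_\beta$, so it is not one of the last two, and
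$j+1$ is inner.  Take an inner point $\bn^-$ with $\alpha$-coordinate $e^-$
and $\beta$-coordinate $j+1$, and an inner point $\bn^+$ with
$\alpha$-coordinate $e^+$ and $\beta$-coordinate $j$.  Then $Y$ starts before
$\bn^-$ and ends after $\bn^+$.  By (\ref{osc}),
\[ |\psi(Y)|>\Phi(\bn^+)-\Phi(\bn^-)>(\tau-1)d-Cd=C^2d, \]
a contradiction.
\end{proof}

\begin{lm}[Disjunction lemma]\label{or}
Fix $r$.  Given patterns $P_1,\ldots,P_r$ and $C$, we can construct in
polynomial time a pattern $P$ such that every recurrent word that contains
some $P_\alpha$ contains $P$, and every $C$-rigid word that contains $P$
contains some $P_\alpha$.
\end{lm}
\begin{proof}
Apply Lemma \ref{equation} to the product system of the paddings $R_\alpha$ of
the $P_\alpha$.  The first property follows by projection.

For the second, take a solution $\psi$ in a $C$-rigid word, with leader
$\alpha$.  Let $\bar n$ consist of the first pegs of the other coordinates and
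$\bar n'$ of the second pegs.  Then $\Phi(i,\bar n)=\Phi(i,\bar n')$ for every
inner cut $i$ of $R_\alpha$.  For a variable $X$ of $P_\alpha$, let $h(X)$ be
the value of the unknown whose $\alpha$-component is $X$ and whose other
components are $R_\beta[e_1,e_2)$.  Whenever $X$ follows cut $i$, we have
\[ h(X)=\psi[(i,\bar n),(i+1,\bar n')]=W[\Phi(i,\bar n),\Phi(i+1,\bar n)). \]
So $h(P_\alpha)$ is a factor of $W$.
\end{proof}

To make many choices at once, we link many small products.  Fix $k\geq2$.  A
\emph{constraint problem} $\Gamma$ has variables with values in $[k]$.  Each
of its constraints $\gamma$ involves at most three variables and has a
nonempty set $\Omega_\gamma$ of allowed assignments to them.  Given a padding
$R$, we define a system $S(\Gamma,R)$.  For each $\gamma$ it has a separate
copy of the product system with index set $\Omega_\gamma$ and all words equal
to $R$.  The unknowns of this copy are the functions from $\Omega_\gamma$ to
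nonempty factors of $R$.  Whenever two constraints share a variable $\xi$, and
$f$ is a function from $[k]$ to nonempty factors of $R$, we add an equation
between the unknowns $\omega\mapsto f(\omega(\xi))$ of the two copies.  The
size of $S(\Gamma,R)$ is polynomial in those of $\Gamma$ and $R$.

In any solution, a point that is given by a function of $\xi$ alone has the
same value of $\Phi$ in all copies that involve $\xi$.  This applies in
particular to constant points, which we identify with cuts of $R$.

\begin{lm}[Constraint lemma]\label{csp}
If $\Gamma$ is satisfiable, then every word that contains $R$ solves
$S(\Gamma,R)$.  If a $C$-rigid word solves $S(\Gamma,R)$, then the leaders of
the copies are the restrictions of a satisfying assignment of $\Gamma$.
\end{lm}
\begin{proof}
Given a satisfying assignment and an occurrence of $R$, project each copy to
the restriction of that assignment.  The added equations clearly hold.

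Conversely, it is enough to show that the leaders agree on each shared
variable $\xi$.  Given $a\in[k]$, let $\bn$ be the point that equals the peg
$e_2$ on assignments with $\xi=a$, and $e_1$ on the others.  By Lemma
\ref{leader}, $\Phi(\bn)\neq\Phi(e_1)$ exactly when the leader has $\xi=a$.
This condition is the same in all copies that involve $\xi$.
\end{proof}

\begin{thm}\label{np}
It is \textbf{NP}-hard to distinguish unavoidable patterns from 2-avoidable
ones.
\end{thm}
\begin{proof}
Regard an instance of 3SAT as a constraint problem $\Gamma$ with $k=2$.  Let
$C=16$, let $R$ be the padding of the empty pattern, and apply Lemma
\ref{equation} to $S(\Gamma,R)$.  Every recurrent word contains $R$.  So if
$\Gamma$ is satisfiable, every recurrent word contains the resulting pattern,
which is therefore unavoidable.  Otherwise the 16-rigid binary word $c_2$
avoids it.
\end{proof}

\section{GAP INDEX}

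We come to the main result.  In the reduction of Theorem \ref{np} the word had
no choices to make.  Now it will carry an assignment $x$ to the existential
variables, and the pattern will read $x$ before it looks for an assignment to
the universal ones.  The pattern cannot know which factors its variables have
been sent to, and a word on many letters can be read as a binary word in
several ways.  So the pattern computes a short list of candidates for $x$ and
refutes all of them.

\begin{thm}\label{main}
For all $k_0\geq2$ and $k\geq k_0+2$, \textsc{gap index}$(k_0,k)$ is
$\Sig$-complete.
\end{thm}
\begin{proof}
Membership follows from Theorem \ref{two}.  For hardness, fix $k\geq2$ and let
$\varphi(x,y)$ be a Boolean formula with $x\in\{0,1\}^n$ and $n\geq1$.  It is
$\Sig$-complete to decide whether $\exists x\forall y\,\neg\varphi(x,y)$
\cite{stock}.  We construct in polynomial time a pattern that has index 2 if
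this holds, and index greater than $k$ if it does not.

We first describe the binary words.  Let $m=2k+1$ and $K=4m+1$.  A
\emph{token} is a pair $(a,s)$ with $a\in\mathbb{Z}_m$ and
$s\in\{\triangleleft,0,1,\triangleright\}$.  Number the tokens from 1 to $4m$,
and identify the $i$th with the binary word $0^i1^{K-i}$.  In a product of
tokens, such a word occurs only as one of the tokens.  Indeed, its factor $01$
lies inside some token $i'$, and comparing runs gives $i\leq i'$ and
$K-i\leq K-i'$.  For $x\in\{0,1\}^n$, put
\[ \kappa_x(a)=(a,\triangleleft)(a,x_1)\cdots(a,x_n)(a,\triangleright),
   \qquad v_x=\kappa_x(c_m). \]
The codewords have length $\Lambda=(n+2)K$.  By Lemma \ref{count}(1), $v_x$ is
$C$-rigid for $C=16\Lambda$.  We use this $C$ in all the constructions below.

For a word $w$ on $[k]$, let $\mathcal{L}(w)$ be the set of
$x'\in\{0,1\}^n$ such that $(a,x'_1)\cdots(a,x'_n)$ is a factor of $g(w)$ for
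some $a$ and some morphism $g$ from $[k]$ to binary words of length at most
$2K$.  There are boundedly many such $g$, so $\mathcal{L}(w)$ can be listed in
polynomial time.  Let $T=T(m)$ be as in Lemma \ref{count}(2).

\begin{claim}\label{decode}
If $w$ is a word on $[k]$ of length at least $2\Lambda T$ and $h(w)$ is a
factor of $v_x$, then $x\in\mathcal{L}(w)$.
\end{claim}
\begin{proof}
Fix an occurrence of $h(w)$, and call the images of the successive letters of
$w$ its \emph{pieces}.  A piece \emph{catches} a codeword of $v_x$ if it
contains one of the tokens of that codeword.

\emph{Case 1}: some codeword inside $h(w)$ is not caught.  Then each of its
tokens has a boundary between pieces strictly inside it.  The pieces between
such a boundary in the first token and one in the last token have length less
than $2K$, and they cover the middle $n$ tokens.  Let $g$ agree with $h$ on
the letters with images of length at most $2K$, and send all other letters to
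0.  Then $g(w)$ contains these $n$ tokens, so $x\in\mathcal{L}(w)$.

\emph{Case 2}: every codeword inside $h(w)$ is caught.  The caught codewords
are then consecutive, and they spell a factor of $c_m$.  Assign each of them
to the first piece that catches it.  The tokens inside a piece $h(b)$, and
their division among codewords, can be read from the word $h(b)$ alone.  So
the codewords that this piece catches spell a word that depends only on $b$.
All of them, except possibly the first, are assigned to the piece.  Our factor
of $c_m$ is thus a product with one term for each piece, and at most $2k<m$
distinct nonempty terms.

A run of pieces with empty terms contains no whole codeword, so it has fewer
than $2\Lambda$ pieces.  Since $|w|\geq2\Lambda T$, at least $T$ terms are
nonempty.  This contradicts Lemma \ref{count}(2), so this case does not occur.
\end{proof}

Let $D=2\Lambda T+4$.  Call $w\in[k]^D$ \emph{refutable} if for every
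$x'\in\mathcal{L}(w)$ there is a $y$ with $\varphi(x',y)$.  This is an
\textbf{NP} property.  By the Cook--Levin theorem, we can construct a
constraint problem $\Gamma$ whose variables include $\xi_1,\ldots,\xi_D$, such
that values $w_1,\ldots,w_D$ for these variables extend to a satisfying
assignment exactly when $w=w_1\cdots w_D$ is refutable.

It remains to tie $w$ to the word in which the pattern occurs.  Let $\F$ be a
nonempty subset of $[k]^3$.  Treating the letters of $[k]$ as variables, list
the members of $\F$ three times over, with a new variable after each entry.
Let $R_\F$ be the padding of this pattern.  Obtain $\Gamma_\F$ from $\Gamma$
by adding, for $1<i<D$, the constraint $\gamma_i$ that
$\xi_{i-1}\xi_i\xi_{i+1}\in\F$.  Let $Y_i$ be the unknown of the copy for
$\gamma_i$ that sends each triple to its middle letter.  Let $S_\F$ be the
system $S(\Gamma_\F,R_\F)$ together with the requirement that
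$Y_2Y_3\cdots Y_{D-1}$ be sent to a factor.

\begin{claim}\label{complete}
If $\forall x\exists y\,\varphi(x,y)$, then every recurrent word on $[k]$
solves some $S_\F$.
\end{claim}
\begin{proof}
Let $\F$ be the set of its factors of length 3, and let $w$ be any factor of
length $D$.  By hypothesis $w$ is refutable, so it extends to a satisfying
assignment of $\Gamma_\F$.  By recurrence, the word contains $R_\F$ through a
morphism that fixes the letters of $[k]$ that occur in $R_\F$.  The solution
given by Lemma \ref{csp} sends $Y_2\cdots Y_{D-1}$ to $w_2\cdots w_{D-1}$,
which is a factor.
\end{proof}

\begin{claim}\label{sound}
If a $C$-rigid word $v$ solves $S_\F$, then there are a refutable word $w$ and
a morphism $h$ such that $h(w_3\cdots w_{D-2})$ is a factor of $v$.
\end{claim}
\begin{proof}
Let $\psi$ be the solution.  By Lemma \ref{csp}, the leaders give a satisfying
assignment of $\Gamma_\F$, and hence a refutable word $w$.  The constant
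unknowns have the same values in the copies for all the $\gamma_i$, because
consecutive constraints share a variable.  Those given by single letters
define a morphism $h$.  By the equations of the product system, in each of
these copies $W=h(R_\F)$ and $\Phi(j)=|h(R_\F[0,j))|$ for every constant inner
point $j$.

We will show that $\psi(Y_i)$ is $h(w_i)$ with its two ends displaced, and
that neighboring displacements agree.  For $\omega\in\F$, let $j(\omega)$ be
the cut just before the entry $\omega$ in the second of the three lists.  In
the copy for $\gamma_i$, define points by
\[ \bn^1(\omega)=j(\omega)+1,\qquad \bn^2(\omega)=j(\omega)+2, \]
so that $Y_i=[\bn^1,\bn^2]$.  The leader of this copy is
$\omega^*=w_{i-1}w_iw_{i+1}$; put $j=j(\omega^*)$.

Move every coordinate of $\bn^1$ other than the leader to the corresponding
cut in the first list.  These moves are returns, so they do not change $\Phi$,
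and the resulting point is less than the constant point $j+2$.  Using the
third list instead gives a point greater than the constant point $j$.  The
same argument applies to $\bn^2$.  Therefore
\begin{equation}\label{between}
\Phi(j)<\Phi(\bn^1)<\Phi(j+2),\qquad \Phi(j+1)<\Phi(\bn^2)<\Phi(j+3).
\end{equation}

For each $a\in[k]$ fix an inner cut $f(a)$ of $R_\F$, followed by $a$ if $a$
occurs in $R_\F$.  Let $f(\xi_l)$ denote the point
$\omega\mapsto f(\omega(\xi_l))$, and put
\[ \eta_l=\Phi(f(\xi_l))-\Phi(f(w_l)). \]
This number is the same in all the copies for constraints $\gamma_i$ that
involve $\xi_l$.  In the copy for $\gamma_i$, we can pass from $f(\xi_i)$ to
$\bn^1$ by a return in each coordinate.  We can do the same from the constant
point $f(w_i)$ to the constant point $j+1$.  The leader makes the same return
in both cases, so $\Phi$ changes by the same amount.  This argument, and the
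corresponding one for $\xi_{i+1}$ and $\bn^2$, give
\begin{equation}\label{shift}
\Phi(\bn^1)=\Phi(j+1)+\eta_i,\qquad \Phi(\bn^2)=\Phi(j+2)+\eta_{i+1}.
\end{equation}

By (\ref{between}), $\psi(Y_i)$ lies inside
$W[\Phi(j),\Phi(j+3))=h(w_{i-1}w_iw_{i+1})$.  Put
$\theta_l=|h(w_1\cdots w_{l-1})|+\eta_l$.  Then (\ref{shift}) says that
$\psi(Y_i)=h(w)[\theta_i,\theta_{i+1})$.  Hence
\[ \psi(Y_2\cdots Y_{D-1})=h(w)[\theta_2,\theta_D), \]
and this word is a factor of $v$.  Finally, (\ref{between}) gives
$\theta_2<|h(w_1w_2)|$ and $\theta_D>|h(w_1\cdots w_{D-2})|$, so it contains
$h(w_3\cdots w_{D-2})$.
\end{proof}

Turn each $S_\F$ into a pattern by Lemma \ref{equation}, and combine these
patterns into a single pattern $P$ by Lemma \ref{or}.  There are fewer than
$2^{k^3}$ of them, and $C$ and $D$ are linear in $n$, so for fixed $k$ the
whole construction takes polynomial time.

If $\forall x\exists y\,\varphi(x,y)$, then by Claim \ref{complete} every
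recurrent word on $[k]$ contains $P$.  Thus $\lambda(P)>k$.

Otherwise choose $x$ for which no $y$ satisfies $\varphi(x,y)$.  If $v_x$
contained $P$, it would solve some $S_\F$.  By Claims \ref{sound} and
\ref{decode}, there would then be a refutable $w$ with
$x\in\mathcal{L}(w_3\cdots w_{D-2})\subseteq\mathcal{L}(w)$.  This is contrary
to the choice of $x$.  So $v_x$ avoids $P$, and $\lambda(P)=2$.
\end{proof}
\begin{rem}
The hardness does not come from unavoidable patterns: by Claim \ref{sound} and
Lemma \ref{count}(2), the word $c_m$ avoids $P$ in both cases.  Unless
$\Sig=\mathbf{P^{NP}}$, no polynomial time algorithm with an \textbf{NP}
oracle approximates the index of an avoidable pattern within any constant
factor, whereas a $\Sig$ oracle gives it to within two letters.  The problem
\textsc{gap index}$(k,k+1)$ is $\Sig$-hard for $k\geq2$ and lies in
\textbf{NEXP}; we do not know its exact complexity.
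\end{rem}

\end{document}
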